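\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\begin{titlepage}

\begin{center}
{\bf\Large Quantum gravity states supported on flat connections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip

\begin{center}
{\bf Abstract}
\end{center}
We determine all gauge and diffeomorphism invariant wavefunctions of loop quantum gravity which are supported on the flat connections of a closed three-manifold and contain a bounded number of derivatives of $\delta(F)$. Graphs and isotopies are taken to be piecewise linear. The loop transforms of these wavefunctions are obtained from a state sum whose data are a flat connection and a covariantly constant vertex coupling, and none of them detects knotting. We then solve on this space the Hamiltonian constraint with zero cosmological constant, in its polynomial loop regularization. It reduces to a linear equation for the coupling, whose leading part is a Capelli operator. The states annihilated by $F$ are the only solutions with at most eight derivatives, and every solution agrees with one of them on trivalent spin networks. Beginning at nine derivatives, each of them gives rise to an infinite family of new exact solutions.
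\end{titlepage}

\section{Introduction}

In \cite{Mi} Mikovi\'c proposed a vacuum state for loop quantum gravity with zero cosmological constant $\Lambda$. Its wavefunction in the Ashtekar representation is $\delta(F)$, where $F$ is the curvature of the connection on the spatial manifold $\Sigma$, and its loop transform is the BF theory path integral with a spin network inserted. The constraints were verified by a formal argument, and the loop transform was regularized by an $SU_q(2)$ state sum. This state sum was later identified with a product of Witten-Reshetikhin-Turaev invariants \cite{FM}. The undeformed integral has been expressed through the Reidemeister torsion under cohomological assumptions \cite{BN,BS}, and $\delta(F)$ has been used as the vacuum of a new representation of loop quantum gravity \cite{DG}. These undeformed vacua are flat states in the sense of \cite{Ba1}. They are annihilated by $F$ itself, and they solve the Hamiltonian constraint because it is proportional to $F$.

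A wavefunction can however be supported on $F=0$ without being annihilated by $F$, since it may contain derivatives of $\delta(F)$. Such states were considered on a fixed graph by Charles and Livine \cite{CL}. They also appear in the formal expansion of the Kodama state in powers of $\Lambda$, whose coefficients give Vassiliev invariants and have been proposed as physical states \cite{BGP,GGP}. To our knowledge it has not been determined which derivative states are defined consistently on all graphs and are diffeomorphism invariant, nor which of those solve the Hamiltonian constraint. Our aim is to answer both questions, on every closed three-manifold, for states with a bounded number of derivatives. This replaces the single formal solution of \cite{Mi} by a complete list of the solutions with the same support, and the list contains infinitely many new ones. No quantum group, cutoff or assumption on the moduli space of flat connections is needed.

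In section 2 we define the states and the constraints, and introduce the vertex couplings. In section 3 we construct a state sum and prove that it produces every diffeomorphism invariant state of finite order exactly once (Theorem 1). In section 4 we solve the Hamiltonian constraint (Theorem 2). In section 5 we compare the results with the q-deformed vacuum and discuss their scope.

\section{Ashtekar formulation}

For $\Lambda=0$ the constraints on the Ashtekar variables $(A,E)$ are the generators of the gauge transformations and of the diffeomorphisms of $\Sigma$, together with
\be C_H=\epsilon_{abc}E^{\mu a}E^{\nu b}F^c_{\mu\nu}\quad.\label{ch}\ee
We will treat the loop transform $\psi(f)=\int{\cal D}A\,f(A)\Psi(A)$ as the basic object, so that no functional integral has to be defined.

Let $\Sigma$ be closed and connected, with a base point $x_0$ and fundamental group $\pi$. All paths, graphs and isotopies are piecewise linear (PL). This is the setting of the simplicial state sums, see also \cite{Za,En}. Let $G=SL(2,\mathbb C)$, with Lie algebra $\fg$. A cylindrical function is a polynomial in the holonomies $h_e\in G$ along the edges of a finite embedded graph $\Gamma$, with the convention $h_{\alpha\beta}=h_\alpha h_\beta$. A polynomial on $G$ is determined by its restriction to $SU(2)$, so the real Euclidean connection and the complex Lorentzian one are covered at the same time.

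A {\it state} is a linear functional $\psi$ on the gauge invariant cylindrical functions, which are spanned by the spin networks. We extend it to all cylindrical functions by averaging over the $SU(2)$ gauge transformations at the vertices. It is {\it invariant} if it is unchanged by ambient isotopies. Let $I$ be the ideal generated by the matrix elements of $h_\alpha-1$ for all contractible loops $\alpha$. We say that $\psi$ has {\it order at most} $k$ if
\be \psi(I^{k+1})=0\quad.\ee
This holds, for example, if $\psi$ is given on every graph by a distribution of order at most $k$ supported on the flat connections. The states of order zero are the {\it flat states}.

The curvature will be represented by a polynomial map $F:G\to\fg$ which commutes with conjugation and satisfies
\be F(g^{-1})=-F(g)\quad,\quad F(e^X)=X+O(X^3)\quad.\label{curv}\ee
One can take $F(g)=(g-g^{-1})/2$, or the analogous trace in any non-zero spin. Our results hold for every such choice. Let $[\tau_a,\tau_b]=\epsilon_{abc}\tau_c$ be a basis of $\fg$. Let $x$ be a vertex with outgoing edges $i=1,\dots,n$, where closed edges are first subdivided, and let $J_i^a$ generate $h_i\to e^{t\tau_a}h_i$. The constraint (\ref{ch}) acts at $x$ by
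\be H_xf=\sum_{i\ne j}\epsilon_{abc}\,F^c(h_{\alpha_{ij}})\,J_i^aJ_j^bf\quad.\label{hx}\ee
Here $\alpha_{ij}=\alpha_{ji}^{-1}$ is a small loop which leaves $x$ along the edge $i$, crosses to the edge $j$ by a new arc and returns. The regularization by pairs of edges goes back to \cite{RS}, and operators of the same form, with other loops or with volume factors, are used in \cite{AALM,YM}. All pairs have the same weight because there are no tangent vectors in the PL category. A {\it solution} is an invariant state with $\psi(H_xf)=0$ for all gauge invariant $f$ and all vertices $x$. It will follow from Theorem 1 that the routing of the arcs does not matter.

We also need a family of operators acting at vertices. An element $u\in\Sym^d\fg$ is a polynomial on $\fg^*$, and it defines a power sum
\be P_u(p_1,\dots,p_n)=\sum_iu(p_i)\quad,\quad p_i\in\fg^*\quad,\ee
for any number of arguments. We call a tuple {\it balanced} if $\sum_ip_i=0$. Let $\cW=\bigoplus_d\cW_d$ be the space of polynomials without constant term in the power sums of degree at least two, graded by the degree in $p$. Let $\cW^1\subset\cW$ be the linear span of these power sums. An element $w\in\cW$ will be called a {\it coupling}. At valence $n$ it acts on functions on $G^n$ by
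\be w(\phi)=w(\partial_{X_1},\dots,\partial_{X_n})\,\phi(e^{X_1},\dots,e^{X_n})\big|_{X=0}\quad.\label{act}\ee

We call $\phi$ invariant if $\phi(gg_1,\dots,gg_n)=\phi(g_1,\dots,g_n)$. The leading Taylor terms of invariant functions are exactly the translation invariant polynomials in $X$. Hence a derivative of order $d$ at the identity, restricted to invariant functions, has a symbol which is a polynomial of degree $d$ on balanced tuples. Three facts will be used.

(A) Call a sequence of symmetric polynomials in $p_1,\dots,p_n$, $n=1,2,\dots$, {\it stable} if the degree is bounded and appending a zero argument changes nothing. A stable sequence, and also a single symmetric polynomial, is a polynomial in the power sums of degree at least one \cite{We}.

(B) No non-zero element of $\cW^1$ vanishes on all balanced triples, as one sees from $(p,-p,0)$ in even degree and $(p,p,-2p)$ in odd degree. Moreover, the elements of a basis of $\cW^1$ are algebraically independent on balanced tuples. Indeed, their values add when tuples are concatenated, and a subset of $\mathbb C^N$ which spans it and is closed under addition is Zariski dense.

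(C) On invariant functions, a stable sequence of degree $d$ without constant term acts by (\ref{act}) as a unique coupling of degree at most $d$. Its part of degree $d$ is obtained by setting the linear power sums to zero. To see this, use $\sum_iJ_i^a\phi=0$ to replace a factor $\sum_i\partial_i^a$ by $\sum_i(\partial^a_i-J_i^a)$. The coefficients of this vector field vanish at $X=0$, so we get a stable sequence of lower degree, and we can iterate. Uniqueness follows from (B).

\section{Vertex state sum representation}

In this section $G$ may be any connected complex reductive group. Let $\cK=\cW/\cW^1$. This is a graded $G$-module, with finite-dimensional pieces $\cK_d$ which vanish for $d<4$. Fix a {\it lift}, i.e. an equivariant linear map $\ell\mapsto\hat\ell$ from $\cK$ to $\cW$ with the following property: for $\ell\in\cK_d$ the coupling $\hat\ell$ has degree at most $d$, and its part of degree $d$ represents $\ell$. We denote that part by $\bar\ell$, and extend $\ell\mapsto\bar\ell$ linearly.

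Let $\cO(\cK)$ be the polynomial algebra in the coordinates of $\cK$, where the coordinates of $\cK_d$ are given weight $d$. Let $\cO_\pi$ be the coordinate ring of the scheme $\Hom(\pi,G)$, and let $\rho$ be the universal representation. We define
\be \cB=\cO_\pi\otimes\cO(\cK)\,\big/\,\big(\rho(\gamma)\ell-\ell\ :\ \gamma\in\pi\big)=\bigoplus_{m\ge0}\cB_m\quad,\label{ring}\ee
graded by the weight. This is the ring of functions of a flat connection $\rho$ together with a covariantly constant coupling $\ell$.

Given a graph $\Gamma$, choose a path $\gamma_v$ from $x_0$ to each vertex $v$. For an edge $e$ from $v$ to $v'$ put $A_e=\rho(\gamma_ve\gamma_{v'}^{-1})$. Introduce group variables $g_{e^-}$ and $g_{e^+}$ for the two ends of $e$ and $g_e$ for its interior, and substitute
\be h_e=g_{e^-}\,g_e\,A_e\,g_{e^+}^{-1}\ee
in a cylindrical function $f$. At each vertex we apply $K=1+\hat\ell$ to the variables of the adjacent ends, where $1$ is the evaluation at the identity. At a two-valent vertex $K$ amounts to inserting into the edge the functional
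\be \kappa(\phi)=K\big(\phi(g_1^{-1}g_2)\big)\quad.\ee
We apply its convolution inverse $\kappa^{-1}$, which exists as a power series in $\ell$, to each variable $g_e$. This gives
\be \Theta(f)=\Big(\bigotimes_vK\otimes\bigotimes_e\kappa^{-1}\Big)f=\sum_m\Theta_m(f)\quad,\quad\Theta_m(f)\in\cB_m\quad.\label{ss}\ee
For a spin network, (\ref{ss}) is the contraction of the tensors $K\iota_v$ with the matrices $\kappa^{-1}A_e$, and each $\Theta_m$ is a finite sum. Group variables on the ends of edges were used by Baez to construct diffeomorphism invariant measures \cite{Ba2}. The factor $\kappa^{-1}$ is what allows us to treat a two-valent vertex as an ordinary point.

The result does not depend on the graph used to represent $f$. Since $A_e$ fixes $\ell$, conjugation by $A_e$ preserves $K$ and $\kappa$. Subdividing an edge therefore replaces $\kappa^{-1}$ by $\kappa^{-1}*\kappa*\kappa^{-1}$. Reversing an edge has no effect, because $K$ is symmetric and so $\kappa$ is invariant under inversion. Adding an edge on which $f$ does not depend has no effect by stability.

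Let $R$ be the algebra of cylindrical functions invariant under the gauge transformations at all points except $x_0$, and take $\gamma_{x_0}$ to be trivial. A change of the other paths is a gauge transformation which fixes $\ell$, so $\Theta$ is well defined and $G$-equivariant on $R$. If $f$ is fully gauge invariant, $\gamma_{x_0}$ can be changed as well. Then $\Theta(f)$ depends only on the abstract labelled graph and the homotopy class of its embedding. Finally, $\Theta_m$ is a differential operator of order at most $m$ evaluated at a flat connection, so it annihilates $I^{m+1}$. We write $\cB_{\le k}$ for the quotient of $\cB$ by all weights above $k$.

\stm{Theorem 1}{The map $\omega\mapsto\omega\circ\Theta$ is an isomorphism from the space of $G$-invariant linear functionals on $\cB_{\le k}$ onto the space of invariant states of order at most $k$.}

We have just shown that the map is well defined. To prove that it is bijective we first solve the abelian problem in an open ball $U$. A {\it flow} is a PL one-cycle in $U$ with coefficients in $\fg^*$, and $Z$ will denote the vector space of flows. If a flow $c$ is carried by a graph, let $c_e$ be the flux along the edge $e$ and $c_v$ the balanced tuple of fluxes leaving the vertex $v$. For $w\in\cW$ put
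\be \chi_w(c)=\sum_vw(c_v)-\sum_ew(c_e,-c_e)\quad.\ee
This is unchanged by subdivision and by isotopy. It vanishes for $w\in\cW^1$, so it depends only on the class of $w$ in $\cK$. A polynomial on $Z$ of degree at most $m$ means a linear functional on $\bigoplus_{d\le m}\Sym^dZ$.

\stm{Lemma 1}{The polynomials on $Z$ which are invariant under compactly supported isotopies of $U$ form a free commutative algebra, generated by the $\chi_w$ with $w$ running over a basis of $\cK$.}

\noindent{\it Proof.} Let $B$ be an invariant polynomial of degree at most $m$. We first show that it is unchanged by a crossing change $c\to c'$. We may assume that two strands run parallel through a cylinder, and that $c'$ differs from $c$ by a full twist at its entrance. Beyond the twist choose $m+1$ consecutive slabs. In each slab the first strand can be diverted so that it runs along the second one for a short distance. Let $c_S$ and $c'_S$ be the flows obtained by making the diversions in a set $S$ of slabs. Each diversion adds a fixed flow, so the degree bound gives
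\be \sum_S(-1)^{|S|}B(c_S)=0=\sum_S(-1)^{|S|}B(c'_S)\quad.\label{alt}\ee
Alternating sums over diversions are due to Goussarov \cite{Go}, but here the strands are allowed to overlap. If $S$ is not empty, the twist can be pushed to the first place where the strands merge, and removed there by a rotation about the common segment. Thus $c_S$ and $c'_S$ are isotopic, and (\ref{alt}) gives $B(c)=B(c')$. Any two embeddings of a graph in $U$ are related by isotopies and crossing changes. Hence $B$ depends only on the abstract graph and its fluxes.

Now choose points $z_0,z_1,\dots$ in general position in $U$. To a finitely supported array $p_{ij}=-p_{ji}\in\fg^*$, $i,j\ge1$, associate the flow $\sum_{i<j}p_{ij}\,\partial[z_0z_iz_j]$. By the first step, the value of $B$ on it is a polynomial in $p$ invariant under permutations of the indices. It is therefore a finite combination of sums of a monomial over distinct values of its indices. By inclusion and exclusion these can be replaced by unrestricted sums, which factorize, as for graph homomorphism numbers \cite{Lo}. So $B$ is a polynomial in finitely many quantities
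\be t_Y(p)=\sum_{i:V(Y)\to\mathbb N}\ \prod_{(y,y')\in E(Y)}\lambda_{yy'}\big(p_{i(y)i(y')}\big)\quad,\ee
where $Y$ is a connected oriented multigraph with between $1$ and $m$ edges, each labelled by a linear form $\lambda$.

Given a flow $c$, divide each of its edges into $N>4m+2$ segments, number the vertices, and let $p$ be the array of fluxes. The contributions of the segments $[z_0z_i]$ cancel, so the associated flow is a copy of $c$. Mark a vertex of $Y$ as its root. In a non-zero term of $t_Y$ the image of $Y$ lies within distance $m$ of the image of the root. The terms whose root is within distance $m$ of an original vertex $v$ add up to a stable polynomial in $c_v$. By (A) it equals $w(c_v)$ for some $w\in\cW$. Each of the remaining $N-1-2m$ points on an edge $e$ contributes the same amount $\sigma(c_e)$, and $w(c_e,-c_e)=(2m+1)\sigma(c_e)$. Hence
\be t_Y(p)=\chi_w(c)+N\sum_e\sigma(c_e)\quad.\ee
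Thus $B(c)$ is expressed as a polynomial in $N$ which is constant for large $N$. Putting $N=0$ expresses $B$ as a polynomial in the $\chi_w$.

It remains to prove independence. Given balanced tuples $p$ and $p'$, take two theta graphs carrying them, and compare their disjoint union with the graph in which the two initial vertices are identified. The values of $\chi_w$ differ by $w(p,p')-w(p)-w(p')$. If $\chi_w=0$, then by (B) $w$ is an additive polynomial in the power sums, so $w\in\cW^1$. The generators are therefore linearly independent. Since they are additive under disjoint union, the density argument of (B) shows that they are algebraically independent. $\Box$

\medskip
The abelian version of (\ref{ss}) is the linear map $\theta:\Sym^mZ\to\cO(\cK)_m$ with the generating function
\be \theta(e^c)=\prod_v\big(1+\bar\ell(c_v)\big)\prod_e\big(1+\bar\ell(c_e,-c_e)\big)^{-1}=\exp\chi_{\log(1+\bar\ell)}(c)\quad.\label{theta}\ee
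The map $\ell\mapsto\log(1+\bar\ell)$ mod $\cW^1$ is a formal change of coordinates on $\cK$ which preserves weights. Hence Lemma 1 says that $\theta$ is onto, and that every isotopy invariant functional on $\Sym^mZ$ factors uniquely through $\theta$. Note that $\theta$ depends only on the abstract flows, and that it is multiplicative on flows with disjoint supports.

\medskip
\noindent{\it Proof of Theorem 1.} Let $U$ be the interior of a closed ball $\bar U\subset\Sigma$ with $x_0$ on its boundary. For contractible loops with the same base point we have $F(h_\alpha h_\beta)=F(h_\alpha)+F(h_\beta)$ modulo $I^2$. The integral one-cycles of $\bar U$ form the abelianization of its group of based loops. So $\lambda\otimes\alpha\mapsto\lambda(F(h_\alpha))$ defines a linear map $Z\to I/I^2$. Taking products, and representing $b\in\cO_\pi$ by a polynomial in holonomies based at $x_0$, we obtain an equivariant map
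\be \Phi:\cO_\pi\otimes\Sym^mZ\to I^m/I^{m+1}\quad,\ee
whose values are represented by elements of $R$. We have
\be \Theta_m\big(\Phi(b\otimes z)\big)=b\,\theta(z)\quad.\label{symb}\ee
Indeed, choose the paths $\gamma_v$ inside $\bar U$ for the vertices in $\bar U$. Only the terms in which one derivative falls on each of the $m$ curvature factors survive, so $\Theta_m$ can be replaced by its principal symbol. The differential of the factor associated with a flow is given by the fluxes of that flow, and we obtain (\ref{theta}).

The right-hand sides of (\ref{symb}) span $\cB_m$. If $\omega\ne0$ and $m$ is the highest weight on which it is non-zero, then $\omega\circ\Theta$ is non-zero on the image of $\Phi$. This proves injectivity. For surjectivity let $\psi$ be an invariant state of order at most $m$. We make two claims.

The first claim is that $\psi(\Phi(b\otimes z))=\omega_m(b\,\theta(z))$ for a $G$-invariant functional $\omega_m$ on $\cB_m$. Using the isotopies supported in $U$, Lemma 1 gives such a functional on $\cO_\pi\otimes\cO(\cK)_m$. We must check that it respects the relations (\ref{ring}). Take $\eta,\eta'\in\cO(\cK)$ with weights adding up to $m$, and write $\eta=\theta(z)$, $\eta'=\theta(z')$ with $z$ and $z'$ supported in disjoint small balls in $U$. Keeping $x_0$ and the second ball fixed, drag the first ball around a loop $\gamma\in\pi$ and back into $U$. The factor $b$ and the curvature factors of $z'$ are unchanged to the relevant order, while those of $z$ are conjugated by $\rho(\gamma)$. Therefore $\omega_m$ annihilates $b\,(\rho(\gamma)\eta-\eta)\,\eta'$, and these elements span the relations of weight $m$.

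The second claim is that if $\psi\circ\Phi=0$, then $\psi(I^m)=0$. A contractible loop is a product of conjugates of boundaries of arbitrarily small triangles. Hence $I^m$ is spanned modulo $I^{m+1}$ by the products
\be f\,F^{a_1}(h_{\partial\Delta_1})\cdots F^{a_m}(h_{\partial\Delta_m})\quad,\label{prod}\ee
where $f$ is cylindrical and the triangles $\Delta_i$ are as small as we wish. Any $m$ points of $\Sigma$ lie in the interior of one ball. By compactness of $\Sigma^m$, the same holds for any $m$ sufficiently small triangles, and an isotopy moves this ball into $U$. Now connect the triangles to $x_0$ by paths in $\bar U$, and absorb the conjugating holonomies into $f$. The curvature factors then belong to $R$. Averaging over the gauge transformations away from $x_0$ replaces $f$ by an element of $R$, which puts (\ref{prod}) in the image of $\Phi$. None of these steps changes the value of $\psi$.

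By (\ref{symb}) and the two claims, $\psi-\omega_m\circ\Theta$ has order at most $m-1$, or vanishes if $m=0$. Induction on $m$ completes the proof. $\Box$

\medskip
In particular, the value of an invariant state of finite order on a spin network depends only on the abstract labelled graph and the homotopy class of its embedding. Every invariant state of order at most three is flat. For $\Sigma=S^3$ and $G=SL(2,\mathbb C)$ the first non-flat ones are two states of order four, associated with the couplings $(\sum_ip_i\cdot p_i)^2$ and $\sum_{i,j}(p_i\cdot p_j)^2$.

\section{Hamiltonian constraint}

We return to $G=SL(2,\mathbb C)$. When the segments and the arcs of the loops $\alpha_{ij}$ carry trivial holonomy, (\ref{hx}) becomes an operator on the invariant functions on $G^n$,
\be \cH\phi=\sum_{i\ne j}\epsilon_{abc}\,F^c(g_ig_j^{-1})\,J_i^aJ_j^b\phi\quad.\ee
Since $[J_i^a,J_i^b]=-\epsilon_{abc}J_i^c$, the Gauss law $\sum_jJ_j^b\phi=0$ gives, for each fixed $i$,
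\be \sum_{j\ne i}\epsilon_{abc}J_i^aJ_j^b\phi=-\epsilon_{abc}J_i^aJ_i^b\phi=J_i^c\phi\quad.\label{gauss}\ee
Put $g_i=e^{X_i}$. From (\ref{curv}) we have
\be F(g_ig_j^{-1})=X_i-X_j-\tfrac12X_i\times X_j+O(X^3)\quad.\ee
We use (\ref{gauss}) and $X_i\cdot J_i=X_i\cdot\partial_i$ in the linear term, and $J_i=\partial_i+O(X)$ in the quadratic term. This gives
\be \cH\phi=\Big(2\sum_iX_i\cdot\partial_i-\sum_{i<j}(X_i\times X_j)\cdot(\partial_i\times\partial_j)+\cdots\Big)\phi\quad,\label{hexp}\ee
where the omitted terms raise the degree in $X$.

By (A) and (C), the formula $(Tw)(\phi)=w(\cH\phi)$ defines an equivariant linear map $T:\cW\to\cW$ which does not raise the degree. On the top degree part of a coupling, and likewise on symbols at a fixed valence, it acts by the transpose $Q$ of the two terms displayed in (\ref{hexp}). Let $L_{ab}=\sum_ip_i^a\,\partial/\partial p_i^b$ be the generators of $GL(3)$, and let $L=\sum_aL_{aa}$. Normal ordering shows that the second term of (\ref{hexp}) is the quadratic Capelli operator \cite{We}, and that
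\be Q=2L-\tfrac12\Big(L^2+2L-\sum_{a,b}L_{ab}L_{ba}\Big)\quad.\ee
On the irreducible $GL(3)$-module of type $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3\ge0)$ the Casimir $\sum L_{ab}L_{ba}$ equals $\sum_a\lambda_a^2+2\lambda_1-2\lambda_3$. Hence $Q$ acts there by the number
\be Q(\lambda)=2\lambda_1+\lambda_2-\lambda_1\lambda_2-\lambda_1\lambda_3-\lambda_2\lambda_3\quad.\label{eig}\ee

\stm{Lemma 2}{The kernel of $Q$ in $\cW$ consists of the components of type $(m,1,1)$, and it is zero in degrees up to eight. On the symmetric polynomials of positive degree on balanced triples, $Q$ is injective.}

\noindent{\it Proof.} For $\lambda_3=0$ the equation $Q(\lambda)=0$ reads $(\lambda_1-1)(\lambda_2-2)=2$, whose only non-zero admissible solution is $(3,3,0)$. For $\lambda_3=1$ it reads $\lambda_1(1-\lambda_2)=0$. For $\lambda_3\ge2$ the number (\ref{eig}) is negative.

Write $S^a=\Sym^a\mathbb C^3$. We use the following standard facts \cite{Mac}: $\Sym^2S^a$ is the sum of the types $(2a-2i,2i,0)$, the types in $\Sym^bS^2$ have only even rows, and tensoring with $S^b$ adds $b$ boxes to a diagram, no two in the same column. They show that
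\be \cW_6=S^6\oplus(S^4\otimes S^2)\oplus\Sym^2S^3\oplus\Sym^3S^2\ee
does not contain $(3,3,0)$. A type with three rows requires a product of at least three power sums. In degrees up to eight, these products span either $\Sym^4S^2$ or quotients of modules $\Sym^2S^a\otimes S^b$. In both cases every constituent with three rows has $\lambda_2\ge2$, so $(m,1,1)$ does not occur.

Polynomials on balanced triples are polynomials in two vectors, so their types have at most two rows. The symmetric ones of degree $d>0$ form a quotient of $\cW_d$ by (A), which excludes $(3,3,0)$. $\Box$

\medskip
Let $\cV\subset\cW$ be the space of couplings which vanish on invariant functions at valence three, and hence also at lower valence. Since $\cH$ does not change the valence, $T$ preserves $\cV$. We define
\be \cN=\{w\in\cV\ :\ Tw=0\}\quad.\label{lin}\ee

\stm{Lemma 3}{If $Tw$ agrees at valence three with an element of $\cW^1$, then $w\in\cW^1+\cV$.}

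\noindent{\it Proof.} If only $g_i$ differs from the identity, (\ref{gauss}) gives $\cH\phi=2F^c(g_i)J_i^c\phi$. Hence $T$ preserves $\cW^1$. We may therefore subtract from $w$ an element of $\cW^1$, chosen so that the order $d$ of $w$ at valence three is as small as possible. Suppose that $w$ does not vanish there. Then its symbol $s$ is not a power sum. By (B), the element of $\cW^1$ which agrees with $Tw$ has degree at most $d$, so $Qs$ is a power sum. But $Q$ multiplies the power sums of degree $d$ by $2d$. Thus $Q$ annihilates $s-Qs/2d$, and Lemma 2 gives $s=Qs/2d$, a contradiction. $\Box$

\medskip
We now adapt the lift to these subspaces. For each $d$, choose a $G$-invariant complement of $\cN_{<d}$ in $\cN_{\le d}$, where the subscripts bound the degree. Extend it to an invariant complement of $\cV_{<d}$ in $\cV_{\le d}$. The top parts of the chosen couplings vanish on balanced triples, so by (B) they inject into $\cK_d$, and the choice extends to a lift. We obtain graded submodules
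\be \cK=\cK'\oplus\cK''\quad,\quad\cK^0\subset\cK''\quad,\ee
such that the lifts of $\cK''$ and $\cK^0$ are $\cV$ and $\cN$, and $\cW$ is the direct sum of $\cW^1$, $\cV$ and the lift of $\cK'$. Let $\cB^0$ be the quotient of $\cB$ obtained by restricting $\ell$ to $\cK^0$, and let $\cN^G$ be the $G$-invariant part of $\cN$.

\stm{Theorem 2}{(i) The solutions of order at most $k$ are exactly the states $\omega\circ\Theta$, where $\omega$ is a $G$-invariant functional on $\cB^0_{\le k}$.

(ii) Every solution of finite order agrees with a flat state on all spin networks with at most trivalent vertices. Every solution of order at most eight is flat.

(iii) The space $\cN^G$ is infinite-dimensional and contains a coupling of degree nine. If $w\in\cN^G$ and $\psi_0$ is any flat state, then replacing every intertwiner $\iota_v$ by $(1+w)\iota_v$ gives a solution
\be \psi\big(\Gamma,\{\iota_v\}\big)=\psi_0\big(\Gamma,\{(1+w)\iota_v\}\big)\quad.\label{new}\ee
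For $w\ne0$ and $\psi_0\ne0$, the term of (\ref{new}) linear in $w$ is a solution whose order is the degree of $w$.}

\noindent{\it Proof.} By isotopy invariance it is enough to impose the constraint at vertices $x\ne x_0$, and by gauge averaging it can be imposed for all $f\in R$. Let $x$ have valence $n$. Performing all the insertions of (\ref{ss}) except the one at $x$ turns $f$ into $\sum_\nu\phi_\nu\otimes b_\nu$, where the $\phi_\nu$ are invariant functions on $G^n$ and $b_\nu\in\cB$. The sum is finite in each weight. In $\Theta(H_xf)$ the remaining insertions lie on the loops $\alpha_{ij}$, where we can take $A_e=1$. Therefore
\be \Theta(H_xf)=\sum_\nu S_n(\phi_\nu)\,b_\nu\quad,\label{fact}\ee
where $S_n(\phi)$ is a power series in $\ell$ which depends only on $n$ and, linearly, on $\phi$. It has no constant term, since $F(1)=0$.

Let $\psi=\omega\circ\Theta$ be a state of order at most $k$. We claim that it is a solution if and only if $\omega$ annihilates the ideal generated by all the $S_n(\phi)$. Sufficiency is clear from (\ref{fact}). For necessity, join $x$ to $x_0$ by $n$ mutually homotopic edges outside $U$, and let $f_0=\phi(h_1,\dots,h_n)$. Let $f'$ represent $\Phi(b\otimes z)$, with $z$ of degree $m$, on a graph which avoids $x$. For $f=f_0f'$, (\ref{symb}) shows that $\sum_\nu\phi_\nu\otimes b_\nu$ equals $\phi\otimes b\,\theta(z)$ plus terms of weight greater than $m$. Downward induction on $m$, starting from $m=k$, shows that $\omega$ annihilates $S_n(\phi)\cB_m$ for all $\phi$ and $m$.

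Let us compute the part of $S_n$ linear in $\ell$. The insertion at $x$ gives $T\hat\ell$. An insertion on an arc gives zero, because $\kappa$ is even and $F$ is odd under inversion. Consider an insertion on the initial segment of the edge $i$, or at the point where the arc leaves this edge. It moves only the $i$-th argument of $\phi$, and the resulting value of $F$ does not depend on $j$. By (\ref{gauss}), the sum over $j$ is an operator on the $i$-th argument alone, and it is the same operator for each $i$. Hence the linear part of $S_n$ is $T\hat\ell$ plus an element of $\cW^1$.

Write $\ell=\ell'+\ell''$. All the vertices involved in $S_3$ are at most trivalent, so $S_3$ depends only on $\ell'$. By Lemma 3, the linear parts of the series $S_3(\phi)$ have no common zero in $\cK'$ other than the origin. Let us work modulo weights above $k$, where only finitely many coordinates occur. The linear parts then span the coordinates of $\cK'$. These coordinates are nilpotent, so by Nakayama's lemma they belong to the ideal generated by the $S_3(\phi)$.

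When $\ell'=0$ we have $\hat\ell\in\cV$. Then $\kappa=1$ and $K$ is trivial at the new trivalent vertices, so that exactly
\be S_n(\phi)=(T\hat\ell)(\phi)\quad.\label{exact}\ee
These are linear forms whose common zero set is $\cK^0$. This proves (i).

For $\ell\in\cK^0$ we have $\Theta=\Theta_0$ on trivalent networks. The top part of a non-zero element of $\cN$ lies in the kernel of $Q$, so it has degree at least nine by Lemma 2. This proves (ii).

For (iii) let $n\ge4$, let $\xi\in\mathbb R^3$, put $y_i=\xi\cdot p_i$, and consider the stable sequence
\be s_n(\xi)=\sum_{i_1,\dots,i_n\ \rm distinct}\det(p_{i_1},p_{i_2},p_{i_3})\;y_{i_2}^2\,y_{i_3}^3\,y_{i_4}\;y_{i_5}^2\cdots y_{i_n}^2\quad,\label{seed}\ee
where the last $n-4$ factors are absent for $n=4$. It has degree $2n+1$ and vanishes at valence less than $n$. Expand it in power sums, and set the linear ones to zero. The terms in which $i_1$ or $i_4$ is summed on its own drop out. The only term left with $n-1$ factors comes from identifying $i_1$ with $i_4$, and it is
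\be -\det\Big(\sum_iy_ip_i\,,\,\sum_iy_i^2p_i\,,\,\sum_iy_i^3p_i\Big)\Big(\sum_iy_i^2\Big)^{n-4}\quad.\ee
This is non-zero by (B). Hence (\ref{seed}) defines a non-zero equivariant map from the irreducible module $\det\otimes S^{2n-2}$, of type $(2n-1,1,1)$, into $\cW_{2n+1}$. Such a map is injective. The average of $\xi^{2n-2}$ over the unit sphere is a non-zero rotation invariant element of $S^{2n-2}$. By (C), the average of $s_n(\xi)$ therefore defines a $G$-invariant coupling $s_n$ whose top part is non-zero and is annihilated by $Q$.

Consider the $G$-invariant couplings which vanish at valence less than $n$ and have degree at most $2n$, and adjoin $s_n$. The resulting space is finite-dimensional, and $T$ maps it into the proper subspace of elements of degree at most $2n$. So it contains a non-zero element of $\cN^G$. A non-zero coupling acts non-trivially at some valence, so letting $n$ grow shows that $\cN^G$ is infinite-dimensional. For $n=4$ the element has degree nine by Lemma 2.

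For $w\in\cN^G$ the series (\ref{ss}) terminates on every graph and reduces to (\ref{new}), which is a solution by (\ref{fact}) and (\ref{exact}). The same holds for every multiple of $w$, and hence for the term linear in $w$. This term corresponds to the functional $b\,\eta\mapsto\psi_0(b)\,\eta(\ell)$, where $\hat\ell=w$ and $\eta$ is a linear coordinate, and to zero on the other monomials. Its order is the degree of $w$ by Theorem 1. $\Box$

\medskip
The coupling of degree nine can be written down explicitly. Let $\mu$ run over the eigenvalues (\ref{eig}) of $Q$ on $\cW_2\oplus\dots\oplus\cW_8$, counted with multiplicity. They are non-zero by Lemma 2. Then
\be w=\prod_\mu\Big(1-\frac T\mu\Big)s_4\ee
has the same top part as $s_4$. Since $Ts_4$ has degree at most eight, $Tw=0$ by the Cayley-Hamilton theorem.

\section{Discussion and Conclusions}

Theorem 2 describes precisely to what extent the vacuum $\delta(F)$ is unique. Any realization of the wavefunctions $\delta(F)$ or $\delta(F)\Phi_0(A)$ of \cite{Mi} which is annihilated by $F$ is a flat state, and hence corresponds to a functional on $\cB_0$. The constraints allow nothing else on trivalent networks, and nothing else up to eight derivatives. Beyond that point, every non-zero flat state is accompanied by infinitely many linearly independent solutions which are not annihilated by $F$. They satisfy the Hamiltonian constraint through a cancellation between the linear and the commutator terms of the curvature in (\ref{hexp}). By Lemma 2 the top part of every coupling in $\cN$ is built from the triple products $\det(p_i,p_j,p_l)$, which also enter the volume operator. The spaces $\cN$ may depend on the choice of $F$ in (\ref{curv}), but the thresholds eight and nine do not.

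Theorem 1 also restricts the interpretation of the q-deformed vacuum. It is shown in \cite{FM} that the state sum of \cite{Mi} equals $Z_{WRT}(\Sigma,\Gamma)\overline{Z_{WRT}(\Sigma)}$. On $S^3$, after division by the value of the empty network, this is the Kauffman bracket. For $q=e^{i\pi/r}$, the zero-framed spin $1/2$ Hopf link and the two-component unlink have the values $[4]$ and $[2]^2$, where $[m]=\sin(m\pi/r)/\sin(\pi/r)$, and
\be [4]-[2]^2=-\frac{6\pi^2}{r^2}+O(r^{-4})\quad.\ee
An invariant state of finite order takes the same value on both links. Hence no series $\sum_mr^{-m}\psi_m$ of such states reproduces the q-deformed vacuum at order $r^{-2}$. A framing correction attached to each component cannot change this. For the same reason, the Vassiliev invariants of \cite{BGP,GGP} which detect knotting do not extend to invariant states of finite order on the full algebra of cylindrical functions. This does not conflict with the results of \cite{DGGP}, which use a different regularization of the constraint and do not require the states to have finite order in our sense.

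We have worked in the PL category. In the smooth or semianalytic category a vertex has further invariants, so there are more couplings, and we have not classified them. The insensitivity to crossing changes does persist there. The alternating sum (\ref{alt}) with $k+1$ slabs, formed directly from spin network functions, is a combination of products of $k+1$ elements of $I$, and the rotation about a common segment is a smooth isotopy.

Theorem 2 concerns the operator (\ref{hx}), and we make no claim about regularizations which involve the volume operator, such as \cite{Th}. We have not constructed a scalar product or imposed the Lorentzian reality conditions, and we have not studied the limit $r\to\infty$ of the q-deformed vacuum on a general manifold. It also remains to classify the states whose order is finite on each graph but grows with the graph. The solutions (\ref{new}) belong to this larger class, and it would be interesting to know whether any of its members can detect knotting.

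\end{document}
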